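# Heating law of the driven random-field Heisenberg chain at strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much energy a strongly disordered XXZ chain absorbs at infinite temperature from an a.c. electric field of amplitude $A$ and frequency $\omega$. In units of the disorder strength, the energy spread per site scales as $A(A+\omega)^2\min(1,At)$. We prove upper and lower bounds of this form. They differ by a fixed power of the exchange $J$, while $A\omega$ may be as small as $\exp[-c\ln^2(1/J)]$. The upper bound holds on average over an octave of frequencies, at every system size, for $\exp(J^{-c})$ cycles. Neither many-body localization nor any property of the level statistics is assumed. For $A\ll\omega$ we obtain Joule heating until $t\sim1/A$, followed by a plateau. For $A\gg\omega$ the energy spread is of order $A^3$ from the first cycle on. This excludes the power-law growth proposed for that regime.

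## I. Introduction

The response of a many-body localized (MBL) system to a slow, weak field depends on the ratio of amplitude to frequency [1–3]. Gopalakrishnan, Knap and Demler (GKD) [1] mapped out the regimes by counting resonances. For $A\ll\omega$ and $1/\omega<t<1/A$ they found linear response, with the conductivity $\sigma\sim\omega^{2-s\zeta}$ of Ref. [4]. Here $s$ is the entropy density and $\zeta$ is the decay length of many-body matrix elements. For $A\gg\omega$ they estimated that Landau-Zener crossings produce an energy spread

$$(\Delta E)^2\sim A^{2-s\zeta/2}\,t^{s\zeta/2}.\tag{1}$$

They noted that Eq. (1) omits interference between successive crossings, and left open how this interference acts in an interacting chain.

Driven interacting chains have also been studied numerically [5]. The closest analytical work is that of Liu, Chalker, Khemani and Sondhi [6] on noninteracting electrons at zero temperature. By physical arguments and simulations they found saturation at $A\omega^2$ for weak drive and at $A^3$ for strong drive, up to logarithms.

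Rigorous results address other questions. Floquet localization has been proved without interactions above a threshold frequency [7], and slow heating under nonresonance conditions on a few frequencies [8]. Static chains with bounded-density disorder are localized under an assumption on level statistics [9]. Without that assumption, they have slow dynamics [10] and localized segments [11]. We know of no proof of a low-frequency heating law for an interacting disordered chain.

The present work proves such a law for the microscopic model that GKD simulated. The leading powers are those of Ref. [6]. What is new is that they hold with interactions, at infinite temperature, and for stretched-exponentially long times, with all many-body resonances accounted for. The key point is that the drive moves the random fields along a straight line, along which the eigenstates can rotate only by a bounded amount. This fact replaces assumptions on level spacings.

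Section II defines the observable and Sec. III states the result. Section IV treats finite segments, and Sec. V shows that most segments insulate under the drive. Sections VI and VII prove the upper and lower bounds. Section VIII discusses the result, and three appendices contain technical proofs.

## II. Measure of heating

Let $H(t)=H+\lambda(t)V$ with $\lambda(t)=A\sin(2\pi t/T)$, and let $U(t)$ be the propagator. Define the work and its time average,

$$\mathcal W(t)=U^\dagger(t)H(t)U(t)-H,\qquad \overline{\mathcal W}(n)=\frac1{nT}\int_0^{nT}\mathcal W(t)\,dt.$$

We write $\|X\|$ for the operator norm and $\|X\|_2^2=\operatorname{Tr}X^\dagger X/\operatorname{Tr}1$. For a chain of $L$ sites, our observable is

$$Q(n)=L^{-1}\|\mathcal W(nT)\|_2^2 .$$

The quantity $LQ$ is the mean of $\langle(H-E_m)^2\rangle$ after $n$ cycles, over all initial eigenstates $m$. It therefore bounds the mean of GKD's variance $(\Delta E)^2$ from above.

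It also gives the heat. Unitarity implies $\|H+\mathcal W(nT)\|_2=\|H\|_2$, so a Gibbs state at inverse temperature $\beta$ absorbs $\beta LQ/2+O(\beta^2)$. This is the high-temperature fluctuation-dissipation relation for work [12].

## III. Regimes of heating

### A. Model

On an open chain we take

$$H=\sum_xh_xS^z_x+\sum_xv_x,\qquad v_x=\tfrac J2(S^+_xS^-_{x+1}+\text{h.c.})+J_zS^z_xS^z_{x+1},\qquad V=\sum_xxS^z_x .$$

The fields $h_x$ are independent and uniform on $[-1,1]$. We assume $|J_z|\le J$, which includes the Heisenberg point and gives $\|v_x\|\le J$.

A subscript $I$ refers to an isolated segment of length $\ell$ and dimension $N=2^\ell$. Since total $S^z$ is conserved, moving the origin of $x$ changes neither $\mathcal W_I(nT)$ nor $\overline{\mathcal W}_I(n)$. It only multiplies $U_I$ by on-site rotations about $z$. We may thus take $\|V_I\|\le\ell^2$.

The symbol $\mathbb E$ averages over the fields and over a period $T$ uniform on $[2\pi/\omega,4\pi/\omega]$. In calculations at fixed $T$ we write $\omega$ for the actual frequency, which affects only constants. The letters $C$ and $c$ denote absolute constants that may change from line to line.

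### B. Relevant scales

Define $\zeta=1/\ln(1/J)$, and define $k$ by $A\omega=J^k$. The following picture is motivation only.

A rearrangement over $d$ sites has amplitude about $J^d$. For $A\ll\omega$, pairs of levels split by about $\omega$ have density $\omega$. A fraction $A/\omega$ of them is resonant, and each exchanges energy $\omega$ in a time $1/A$. For $A\gg\omega$, a pair with $J^d\sim\sqrt{A\omega}$ is swept through a crossing with probability $A$ and exchanges energy $A$. Both estimates are described by

$$F_n=A(A+\omega)^2\min(1,nA/\omega).$$

### C. Main result

**Theorem.** There are constants $J_0,c,C>0$ with the following property. Let $J\le J_0$, $A\le J$, $\omega\le J$ and $A\omega\ge\exp[-c\ln^2(1/J)]$. Put $K=\zeta^{-2}(A\omega)^{-C\zeta}$, which is at most $J^{-1/2}$.

(a) For every $L$ and every $n\le n_{\max}=\exp(J^{-c})$,

$$\mathbb E\,Q(n)\le KF_n,\qquad \mathbb E\max_{m\le n_{\max}}Q(m)\le KA(A+\omega)^2 .$$

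(b) If also $A,\omega\le J^C$ and $L\ge Ck$, then for every $n\ge1$,

$$\frac1n\sum_{m=1}^n\mathbb E\,Q(m)\ge J^CF_n .$$

Part (b) also holds at each fixed $T$.

The hypotheses say that $2\le k\le c/\zeta$. They imply $F_n\ge J^{2k}$ and $T\le4\pi J^{-k}$. In the proof, all large constants are fixed first, then $c$, and then $J_0$.

## IV. Response of a finite segment

Nothing in this section requires the segment to be localized.

### A. Rotation of the eigenstates

The eigenvalues and eigenprojections $P_m$ of $H_I+\lambda V_I$ can be chosen analytic in real $\lambda$, if identically degenerate levels are grouped [13]. Let $\mathcal A=\sum_mP_m'P_m$. Let $R'=\mathcal AR$, where the columns of $R(0)$ form an eigenbasis adapted to the $P_m(0)$. Then $R$ is unitary and $E(\lambda)=R^\dagger(H_I+\lambda V_I)R$ is diagonal.

**Lemma 1.** $\int_{\mathbb R}\|\mathcal A\|\,d\lambda\le4N^5$.

*Proof.* Let $\chi(E,\lambda)$ be the square-free part of the characteristic polynomial. Let $q(E,\lambda)$ be the polynomial $[\chi(X,\lambda)-\chi(E,\lambda)]/(X-E)$ evaluated at $X=H_I+\lambda V_I$. Then $q(E_m,\lambda)=\partial_E\chi(E_m,\lambda)P_m$.

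If $\operatorname{Re}(P_m)_{ij}=y$, the point $(E_m(\lambda),\lambda)$ is therefore a zero of $\operatorname{Re}q_{ij}-y\,\partial_E\chi$. This polynomial has degree at most $N$, and the branch $E_m$ lies on one irreducible component of $\chi=0$. By Bézout's theorem, $\operatorname{Re}(P_m)_{ij}$ is constant or takes each value at most $N^2$ times. Its total variation is thus at most $2N^2$, and likewise for the imaginary part. Summing over $i,j,m$ proves the lemma. ∎

Spijker's lemma for rational functions [14] rests on a similar count.

Let $a=\int_{-A}^A\|\mathcal A\|\,d\lambda$. The drive shifts the fields along the vector $\mathbf x$ of site coordinates, so $\|\mathcal A(\lambda)\|$ is a function $\alpha(h+\lambda\mathbf x)$. For a set $\mathcal S$ of field configurations, put $\mathcal S^\eta=\mathcal S+[-\eta,\eta]\mathbf x$. Then

$$\int_{\mathcal S}a\,dh\le4N^5(A/\eta)\,|\mathcal S^{2\eta}| .$$

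For $A\ge\eta$ this follows directly from Lemma 1. For $A<\eta$, the left side is at most $2A\int_{\mathcal S^\eta}\alpha\,dh$. Averaging this integral over translations by $[-\eta,\eta]\mathbf x$ and applying Lemma 1 gives the claim. The choices $\eta=1/\ell$ and $\eta=J$ yield, for every amplitude,

$$\mathbb E[1_{\mathcal S}\,a]\le N^CA\,p(\mathcal S),\qquad p(\mathcal S)=\min\{1,|\mathcal S^{2J}|/J\}.\tag{2}$$

### B. Saturation and linear response

We need an adiabatic estimate, proved in Appendix A.

**Lemma 2.** Let $\|V_I\|\le v$ and let $M\ge1$ be an integer. Suppose $H_I$ has a spectral gap of width $\Gamma\ge16(Av+M\omega)$. If $P(t)$ projects on the levels of $H_I(t)$ below this gap, then

$$\|U^\dagger(t)P(t)U(t)-P(0)\|\le CAv\omega/\Gamma^2+C(1+Avt)2^{-M}.$$

**Proposition 3.** For every set $\mathcal S$ of field configurations and every $n\ge1$,

$$\mathbb E\big[1_{\mathcal S}\|\mathcal W_I(nT)\|^2\big]\le N^C\ln^2(n/\omega)\,p(\mathcal S)\,F_n .$$

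The same bound holds for $\overline{\mathcal W}_I(n)$, with $F_\infty$ in place of $F_n$.

*Proof.* We first prove both bounds with $F_\infty$, for arbitrary $A>0$. Put $v=\ell^2$, $\tilde a=\min(1,a)$ and $u(t)=R(\lambda(t))^\dagger U(t)R(0)$.

During the first cycle, $u$ stays within $\int|\dot\lambda|\|\mathcal A\|dt=2a$ of $u_0(t)=\exp(-i\int_0^tE)$. Moreover $u_0(T)=e^{-iT\bar E}$, where the cycle average $\bar E$ does not depend on $T$. We have

$$[u_0(T),u(T)^j]=[u_0(T)-u(T),u(T)^j],\qquad u(jT+t)=u(t)u(T)^j .$$

For $m\ne p$ and all $t$, these identities give

$$|u_{mp}(t)|\le\frac{4a}{|\sin(Te/2)|},\qquad e=|\bar E_m-\bar E_p| .\tag{3}$$

By the Hellmann-Feynman formula, $E(\lambda)=E(0)+\lambda E'(0)+O(Av\tilde a)$. Hence $\bar E=E(0)+O(Av\tilde a)$ and

$$R(0)^\dagger\mathcal W(t)R(0)=u^\dagger[\bar E,u]+\lambda(t)\,u^\dagger E'(0)u+O(Av\tilde a).$$

The second term vanishes at $t=nT$. Its average over any cycle is $O(Av\tilde a)$, because $\lambda$ has mean zero and $u^\dagger E'(0)u$ changes by $O(v\tilde a)$ within a cycle. It remains to bound $e|u_{mp}(t)|$ for $t\le nT$.

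Take $M=\lceil C\ln(Nn/\omega)\rceil$ and $E_*=64N(Av+M\omega)$. If $e\ge E_*$, then $H_I$ has a gap of width at least $e/2N$ between levels $m$ and $p$, and both $e$ and $Av$ are $O(\ell)$. Lemma 2 then applies. In all cases, therefore,

$$|u_{mp}|\le\beta=\min(1,CE_*^2/e^2).$$

For $e\le\omega/4$, Eq. (3) gives $e|u_{mp}|\le C\omega\tilde a$. For larger $e$, the $T$-average of $\min(\beta,4a/|\sin(Te/2)|)^2$ is at most $C\beta a$. In both cases the $T$-average of $\sup_te^2|u_{mp}|^2$ is at most $CE_*^2a$. Summing over $m,p$ and using Eq. (2) gives the bounds with $F_\infty$.

Now let $nA\le\omega$, and regard $X(A)=\mathcal W_I(nT)$ as a function of the amplitude. It is entire, of exponential type at most $\sigma=8\pi vn/\omega$. It is bounded on the real axis, and $X(0)=0$. Take a Schwartz function $f$ whose Fourier transform equals 1 near $[-1,1]$. Then

$$X(A)=\int\sigma\,[f(\sigma A-\sigma A')-f(-\sigma A')]\,X(A')\,dA' .$$

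Since $\sigma A\le8\pi v$, the kernel is at most $N^C\sigma^2A(1+\sigma|A'|)^{-4}$. Apply Minkowski's inequality and the bound already proved at amplitude $|A'|$. As $1/\sigma\le\omega$, this replaces $F_\infty$ by $N^C\sigma A^2\omega^2\le N^CF_n$. ∎

### C. Late times

For a unitary $\mathsf U$ with eigenvalues $z_m$, and a matrix $G$ written in its eigenbasis, define

$$\Sigma_\gamma(G)=\sum_{m\ne p,\ |z_m-z_p|\le\gamma}\big(|G_{mp}|^2+|G_{mm}-G_{pp}|^2\big).$$

Let $G^{[n]}=n^{-1}\sum_{j<n}\mathsf U^{-j}G\mathsf U^j$, and let $G^{\rm d}$ be the diagonal part of $G$. Summing the geometric series in each matrix element gives

$$\|G^{[n]}-G^{\rm d}\|\le\Sigma_\gamma(G)^{1/2}+\frac{2\sqrt N\|G\|}{n\gamma}.\tag{4}$$

The next lemma, proved in Appendix B, says that the generator of a parameter change rarely distinguishes nearly degenerate Floquet states.

**Lemma 4.** Let $\mathsf U'(s)=-i\mathsf U(s)G(s)$ with $\|G\|\le\kappa$ and $\|G'\|\le2\kappa^2$, on an interval of length at least $1/\kappa$. For $\gamma\le1/2$, the mean of $\Sigma_\gamma(G)$ over the interval is at most $C\gamma N^2\kappa^2$.

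Take $\mathsf U=U_I(T)$ and $s=T$. Then $G=H_I+\overline{\mathcal W}_I(1)$, $\kappa=C\ell^2$ and $G^{[n]}=H_I+\overline{\mathcal W}_I(n)$. Equation (4) with $\gamma=n_*^{-2/3}$ gives

$$\mathbb E\|\overline{\mathcal W}_I(n)-\overline{\mathcal W}_I(n_*)\|^2\le N^Cn_*^{-2/3}\qquad(n\ge n_*\ge3).\tag{5}$$

## V. Insulating segments in the driven chain

Following Refs. [11, 15], we use insulating segments as bottlenecks. Here they must insulate in the presence of the drive. In this section $T$ is fixed.

### A. Transmission

Write $O(t,t')=U(t,t')^\dagger OU(t,t')$. The *transmission* $g(I)$ is the least number such that, in the isolated segment $I$,

$$\|[O(t,t'),O']\|\le g(I)(1+|t-t'|)$$

for all $t,t'$ and all single-site operators $O,O'$ of unit norm at opposite ends.

**Lemma 5.** (i) Let $I=[x,y]$ lie in a larger segment. If $O$ and $O'$ have unit norm and act on sites $\le x$ and $\ge y$ respectively, then $\|[O(t,t'),O']\|\le Cg(I)(1+|t-t'|)^3$ in the larger segment.

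(ii) If $I$ is the disjoint union of adjacent segments $I_1,I_2$, the commutator defining $g(I)$ is at most $Cg(I_1)g(I_2)(1+|t-t'|)^5$.

*Proof.* (i) Remove the two bonds attaching $I$. Expanding in Pauli matrices at $x$ and $y$ bounds the commutator by $16g(I)(1+|t-t'|)$.

Restore the left bond, which itself acts on sites $\le x$. By Duhamel's formula, the backward evolution of $O'$ changes by at most $Cg(I)(1+|t-t'|)^2$. Restoring the right bond and arguing in the same way for $O$ costs one more power.

(ii) Let $v$ be the connecting bond and let $O$ be at the outer end of $I_1$. By Duhamel's formula, $O(t,t')$ is an operator on $I_1$ plus a time integral of evolved operators $i[v,O_{I_1}(t,s)]$. Before evolution, these have norm at most $Cg(I_1)(1+|t-t'|)$ and reach only the first site of $I_2$. Apply (i) to $I_2$. ∎

One more application of Duhamel's formula gives a useful consequence. If a segment of transmission $g$ lies between a site and a bond, then

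$$\text{removing that bond changes the evolved spin by at most } Cg(1+t)^4.\tag{6}$$

### B. Short segments

Let $b_1=\lfloor1/(60\zeta)\rfloor$. Call a segment of length $\ell\le b_1$ *nonresonant* if $|\sum_xs_xh_x|\ge J^{1/8}$ for every nonzero $s\in\{0,\pm1\}^I$. This fails with probability at most $3^\ell J^{1/8}\le J^{1/10}$. Appendix C proves the following.

**Lemma 6.** In a nonresonant segment, $\|S^z_x(t,0)-S^z_x\|\le CJ^{1/2}+CtJ^{b_1/2}$. If $\ell\ge24$, then also $g(I)\le J^{\ell/8}$.

### C. Long segments

The next result is a Floquet counterpart of the localized segments of Ref. [11], obtained by a different argument.

**Proposition 7.** There is $c_1>0$ such that a segment of length $24\le b\le J^{-c_1}$ has transmission at most $J^{b/32}$, with probability at least $1-J^{1/20}$.

*Proof.* For each subsegment $I$ and each $x\in I$, let $\bar S_x$ be the average of $S^z_x(t,0)$ over the first cycle. Let $\tau^I_x=\bar S_x^{\rm d}$ be its diagonal part in the eigenbasis of $U_I(T)$.

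Apply Lemma 4 with $s=h_x$, $G=T\bar S_x$ and $\gamma=J^2/N^2$. It shows that $\Sigma_\gamma(\bar S_x)\le J$ except with probability $CJ$. Assume this for all $I$ and $x$, and assume that all subsegments of length at most $b_1$ are nonresonant. For $c_1\le1/50$, the total failure probability is at most $b^2J^{1/10}+Cb^3J\le J^{1/20}$. By Eq. (4),

$$\|\bar S_x^{[n]}-\tau^I_x\|\le2J^{1/2}\qquad\text{for } n\ge n_I=\lceil N^3J^{-3}\rceil.\tag{7}$$

We prove by induction on $\ell=|I|$ that

$$\|\tau^I_x-S^z_x\|\le\ell J^{1/3},\qquad g(I)\le J^{C_1k+\ell/16}\,\ell^{C_1\ell}\ \text{ if }\ \ell\ge b_1/4.\tag{8}$$

With $c_1\le1/(32C_1)$, the second bound gives $g(I)\le J^{\ell/32}$. For $\ell\le b_1$, Eq. (8) follows from Lemma 6 and Eq. (7), because $k/b_1$ is small. Now let $\ell>b_1$.

*Conservation.* Let $I'$ consist of the sites of $I$ within distance $\lceil\ell/4\rceil$ of $x$. By Eq. (6) and the induction hypothesis, the evolutions of $S^z_x$ in $I$ and $I'$ differ, up to time $n_IT$, by at most

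$$J^{\ell/128}e^{C\ell}J^{-Ck}\le J.$$

Equation (7) for both segments gives $\|\tau^I_x-\tau^{I'}_x\|\le J^{1/3}$. This proves the first bound in Eq. (8).

*Level spacing.* Suppose two Floquet eigenvalues of $I$ are within $\gamma$ of each other. For each $x$, their eigenvectors are eigenvectors of $\tau^I_x$, with eigenvalues that differ by at most $J^{1/2}$. Both vectors therefore have the same value of $S^z_x$, apart from a weight $C\ell^2J^{2/3}$.

Summing over $x$, both have weight greater than $1/2$ on a single product state. This contradicts orthogonality. All spacings thus exceed $\gamma$.

*Transmission.* Write $t-t'=s+nT$ with $0\le s<T$ and, by symmetry, $n\ge0$. In the eigenbasis of $U_I(t'+T,t')$, each matrix element of $[O(t,t'),O']$ has the form

$$f(n)=\sum_qc_qw_q^n,\qquad|c_q|\le1,\quad|w_q|=1 .$$

The at most $2N$ terms form two families, one for each operator ordering. Within a family, the $w_q$ are separated by more than $\gamma$. Each $w_0$ thus has at most one partner $w_1$ within distance $\gamma/2$. Introduce the filter

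$$\pi(w)=\Big[\frac1r\sum_{j<r}(w\bar w_0)^j\Big]^M,\qquad r=\lceil8/\gamma\rceil,\quad M=\lceil C\ell/\zeta\rceil .$$

It is at most $2^{-M}$ in modulus at all other $w_q$, and the moduli of its coefficients sum to 1. Put

$$\varepsilon=\max_{j\le rM}|f(j)|+2N2^{-M}.$$

Combining the values $f(j)$ with the coefficients of $\pi(w)$ gives $|c_0+c_1\pi(w_1)|\le\varepsilon$. Using $(w-w_1)\pi(w)$ instead gives $|c_0||w_0-w_1|\le2\varepsilon$, and the same holds for $c_1$ by symmetry. Since $|\pi(w_1)-1|\le rM|w_1-w_0|$, we obtain

$$|c_0w_0^n+c_1w_1^n|\le(1+2rM+2n)\,\varepsilon .$$

An unpaired term is at most $\varepsilon$. The commutator therefore grows at most linearly.

Split $I$ into halves and bound $\varepsilon$ by Lemma 5(ii). The result is

$$g(I)\le e^{C\ell}J^{-Ck}\,g(I_1)g(I_2)+J^\ell .$$

Each half has length between $b_1/4$ and $2\ell/3$, so this reproduces Eq. (8) when $C_1$ is large. ∎

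## VI. Heating of the full chain

We now prove part (a). Let $X_I$ be either $\overline{\mathcal W}_I(n)$ with $n\le n_{\max}^2$, or $\mathcal W_I(nT)$ with $n\le\omega/A$. Put $F=F_\infty$ in the first case and $F=F_n$ in the second.

### A. Cluster expansion

Define the linked-cluster terms [16]

$$\hat X_{[x,y]}=X_{[x,y]}-X_{[x+1,y]}-X_{[x,y-1]}+X_{[x+1,y-1]},$$

with $X_\emptyset=0$. For the full chain, $X=\sum_I\hat X_I$. The terms are traceless, so those on disjoint segments are orthogonal. Hence

$$\big(\mathbb E\|X\|_2^2/L\big)^{1/2}\le\sum_\ell\big(2\ell\,\mathbb E\|\hat X_{[1,\ell]}\|^2\big)^{1/2}.\tag{9}$$

Suppose the interior of $I$ contains two disjoint segments of transmission at most $g$. Then every site is separated from one end of $I$ by one of them. In the identity

$$\mathcal W(t)=\int_0^t\dot\lambda(s)\sum_xx\,S^z_x(s,0)\,ds,$$

pair the four terms of $\hat X_I$ so that each pair differs by the bond at that end. Equation (6) gives

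$$\|\hat X_I\|\le C\ell^2g\,(1+nT)^5.\tag{10}$$

For $\ell>nT$, the same pairing and the Lieb-Robinson bound [17] give $\|\hat X_I\|\le e^{-\ell}$. Lengths above $n_{\max}^3$ are therefore negligible.

### B. Sum over length scales

For the remaining lengths, set

$$\theta=\min(\ell+k/\zeta,\,J^{-c}),\qquad n_\ell=\min(n,\lceil e^{C_2\theta}\rceil),\qquad b=\lceil C_3\zeta\theta\rceil .$$

If $n_\ell<n$, we are in the first case and $\theta=\ell+k/\zeta$. For large $C_2$, Eq. (5) lets us replace $n$ by $n_\ell$. The total cost in Eq. (9) is $CJ^k\le CF^{1/2}$.

Place $\lfloor(\ell-2)/b\rfloor$ disjoint blocks of length $b$ in the interior of $I$. Call a block *good* if it is nonresonant (when $\ell\le k/\zeta$), or if its transmission is at most $J^{b/32}$ (when $\ell>k/\zeta$). In the former case $b\le3C_3k\le b_1$, so Lemma 6 applies.

If two blocks are good and $C_3$ is large, Eq. (10) gives $\|\hat X_I\|\le\ell^2e^{-20\theta}$. These terms also add at most $CJ^k$ to Eq. (9). It remains to treat the event $\mathcal S$ that fewer than two blocks are good.

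*Lengths $\ell\le k/\zeta$.* Here $\mathcal S$ depends only on the fields, and $\ln(n_\ell/\omega)\le Ck/\zeta$. Proposition 3 bounds the mean square of each of the four terms on $\mathcal S$ by $N^C(k/\zeta)^2p(\mathcal S)F$.

For $\ell\le26b$ this is at most $e^{Ck}\zeta^{-2}F$. For larger $\ell$, note that the thickening in $\mathcal S^{2J}$ at most doubles the resonance threshold. Since the blocks involve disjoint sets of fields,

$$N^Cp(\mathcal S)\le e^{C\ell}J^{(\ell/b-3)/10-1}\le e^{C\ell}J^{\ell/20b}\le e^{-\ell}.$$

The last step uses $b\zeta\le3C_3c$.

*Lengths $\ell>k/\zeta$.* By Proposition 7 and independence, $\mathbb P(\mathcal S)\le\ell J^{(\ell/b-3)/20}$. We also have $\|\hat X_I\|\le C\ell^2$ and

$$\frac\ell b\ge\frac{\max(1,\ell J^c)}{3C_3\zeta}.$$

These lengths contribute at most $J^{-C}\exp[-1/(120C_3\zeta^2)]\le J^k$ to Eq. (9).

Altogether,

$$\mathbb E\|X\|_2^2\le L\,\zeta^{-2}e^{Ck}F.\tag{11}$$

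Since $e^{Ck}=(A\omega)^{-C\zeta}$, this proves (a) for $n\le\omega/A$.

To bound the maximum over time, let $n'=\lfloor n_{\max}^2\rfloor$ and $G=H+\overline{\mathcal W}(1)$. Then $H=G^{[n']}-\overline{\mathcal W}(n')$. Evolution over $m$ cycles changes $G^{[n']}$ by at most $2m\|G\|_2/n'$ in the norm $\|\cdot\|_2$. Hence

$$\max_{m\le n_{\max}}\|\mathcal W(mT)\|_2\le2\|\overline{\mathcal W}(n')\|_2+\frac{2n_{\max}}{n'}\big(\|H\|_2+\|\overline{\mathcal W}(1)\|_2\big).$$

Equation (11) and $\|H\|_2^2\le L$ complete the proof of (a). ∎

## VII. Heating by isolated resonances

We prove part (b) at fixed $T$, by exhibiting resonances that absorb the required energy. Their size $d\le k+3$ is chosen below. We first take $n\le n_s=\max(1,c\omega/dA)$.

### A. Reduction to two levels

Let $b=\lceil200k\rceil$. Consider a block $B$ containing sites $x_1$ and $x_2=x_1+d$. Its *core* extends $b$ sites beyond each of them. Two further segments of length $b$ lie on each side of the core, so $|B|\le7b$.

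Require $|h_{x_1}|\le J/2$, all fields other than $h_{x_1},h_{x_2}$ to lie in $[1/2,1]$, and the four outer segments to be nonresonant. This has probability at least $J\,4^{-|B|-1}\ge J^2$. We integrate over $h_{x_2}\in[-J,J]$.

Let $\Pi_B$ be the orthogonal projection on Pauli strings that are supported in $B$ and act nontrivially on its core. A cluster that meets the core and leaves $B$ has two nonresonant segments in its interior. Equation (10) and the Lieb-Robinson bound therefore give, at time $nT$,

$$\Pi_B\mathcal W=\Pi_B\mathcal W_B+O(J^{10k}).$$

Disjoint blocks give orthogonal projections. It thus suffices to prove $\mathbb E\|\Pi_B\mathcal W\|_2^2\ge J^CF_n$.

The polarized state $|{\Downarrow}\rangle$ is annihilated by $\mathcal W_B$. For a core site $x$, it follows that

$$\mathcal W_BS_x^+|{\Downarrow}\rangle=[\Pi_B\mathcal W_B,S^+_x]\,|{\Downarrow}\rangle .$$

The one-magnon Hamiltonian has two levels of size $O(J)$, and all others exceed $1/4$. Let $\psi$ be an eigenvector of one of the two. Its norm outside the core is at most $(CJ)^b$. Since $\|X\|\le2^{|B|/2}\|X\|_2$ on $B$, we obtain

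$$\|\Pi_B\mathcal W\|_2\ge J\,\|\mathcal W_B\psi\|-O(J^{10k}).\tag{12}$$

Let $P(\lambda)$ project on the two levels, and let $\iota$ embed the span of sites $x_1,x_2$. The frame $P\iota(\iota^TP\iota)^{-1/2}$ is analytic and equals $\iota+O(J)$ for complex $|\lambda|\le J/|B|$ and $|h_{x_2}|\le2J$. In this frame the Hamiltonian is, up to a scalar,

$$H_2(\lambda)=\tfrac12(\delta\,\sigma^z+\Delta\,\sigma^x).$$

The resolvent expansion gives

$$\delta=h_{x_2}-h_{x_1}+\lambda d+O(J^2),\qquad\Delta=\Delta_0\,[1+O(J^{1/2})],\qquad|\Delta_0|=\frac{2(J/2)^d}{\prod_{x_1<x<x_2}h_x}.$$

Here $\Delta_0$ comes from the direct path, and higher orders contribute at most $(CJ)^{d+1}$. Cauchy estimates give $\partial_\lambda\delta=d+O(J|B|)$ and $\partial\delta/\partial h_{x_2}=1+O(J)$. They also bound the second derivatives of $\delta$ and the first derivatives of $\ln\Delta$ by $C/J$. We may thus use $\epsilon=\delta|_{\lambda=0}$ as the integration variable.

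Given a target $\Delta_*$, choose the least $d$ with $J^d\le\Delta_*$. Then $J^2\Delta_*\le|\Delta_0|\le\Delta_*$.

Let $u(t)$ be the propagator of $H_2$. In the eigenbasis of $H_2(0)$, whose splitting is $e$, let $u(T)$ have diagonal entry $\alpha$ and off-diagonal entry $\beta$. The frame moves by at most $CA|B|$ per cycle, so

$$\|\mathcal W_B\psi\|\ge e\,\big(|(u(T)^n)_{21}|-CnA|B|\big).\tag{13}$$

### B. Resonant transitions: $A\le\omega/J$

Take $\Delta_*=J^2\omega$. Let $\kappa=\partial_\lambda\delta$ at $\lambda=\epsilon=0$, and put $z=\kappa A/\omega\le2d/J$. Define

$$\Phi(t)=\epsilon t+z(1-\cos\omega t),\qquad f(\epsilon)=\frac1T\int_0^T\sin\omega t\;e^{i\Phi(t)}dt .$$

Parseval's identity gives $\sum_j|f(j\omega)|^2=1/2$ and $\sum_jj^2|f(j\omega)|^2\le(1+z)^2$. Also $f(0)=0$. Hence some $j$ with $0<|j|\le2(1+z)$ satisfies

$$|f(j\omega)|\ge c(1+z)^{-1/2}\ge2J^{2/3}.$$

Restrict to $|\epsilon-j\omega|\le J\omega$, where $|f|\ge J^{2/3}$ and $e\le\omega/J^2$. During one cycle,

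$$u=e^{-i\Phi\sigma^z/2}+O(J^2),\qquad i[H_2(\lambda),H_2(0)]=-\tfrac12\Delta(0)\kappa\lambda\,[1+O(J^2)]\,\sigma^y .$$

Integrating the Heisenberg equation for $H_2(0)$ yields

$$e|\beta|=\tfrac12|\Delta(0)|\kappa AT\,[\,|f|+O(J^2)\,]\ge J^5A .$$

Furthermore, $\operatorname{Im}\alpha=\pm\sin(\epsilon T/2)+O(J^2)$ changes sign in this interval, and its derivative is $O(T)$. So $|\operatorname{Im}\alpha|\le1/4n$ on a set of measure at least $cJ\omega/n$.

For $2\le n\le n_s$ we also have $|\beta|\le CdA/\omega\le1/4n$. With $\sin^2\varphi=|\beta|^2+(\operatorname{Im}\alpha)^2$, we get on this set

$$|(u(T)^n)_{21}|=|\beta|\,\Big|\frac{\sin n\varphi}{\sin\varphi}\Big|\ge\frac{n|\beta|}2 .$$

The inequality is trivial for $n=1$. Equation (13) now gives

$$\int\|\mathcal W_B\psi\|^2d\epsilon\ge J^CnA^2\omega\ge J^{C+1}F_n/4 .$$

### C. Landau-Zener crossings: $A>\omega/J$

Here $n_s=1$. The calculation is that of Stückelberg interference [18], with errors included. Take $\Delta_*=J\sqrt{A\omega}$ and $\epsilon\in[-2Ad/3,-Ad/3]$.

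The detuning vanishes at two times $t_1$ and $t_2=T/2-t_1$. Its slopes there are $\pm\nu$, with $\nu\asymp Ad\omega$. The parameter $q=|\Delta|/\sqrt\nu$ at the crossings lies between $J^4$ and $CJ$. Remove windows of half-width $r_0/\sqrt\nu$ around $t_1$ and $t_2$, where $r_0$ is a large constant.

Outside the windows, $|\delta|\ge c\nu\min_i|t-t_i|$. The mixing angle has size and total variation $O(q/r_0)$. The correction $\int\Delta^2/|\delta|\,dt$ to the dynamical phase is $O(q^2\ln(1/\omega))\ll q/r_0$. The evolution there is thus $\exp(-\frac i2\sigma^z\int\delta\,dt)+O(q/r_0)$.

Inside each window, first-order perturbation theory in $\Delta$ has error $O(q^2r_0^2)$. Linearizing $\delta$ changes the phase by $O(r_0^3J^{1/2})$. The remaining integrals are Fresnel integrals, and adding the two crossings gives

$$|\beta|=\sqrt{2\pi}\,q\,|\cos(\Theta/2-\pi/4)|+O(q/r_0),\qquad\Theta=\int_{t_1}^{t_2}\delta\,dt .$$

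Since $\partial_\epsilon\Theta\asymp T$ and $AT\gg1$, a fixed fraction of the detunings has $|\beta|\ge q$. With $e\ge A/3$, Eq. (13) gives $\int\|\mathcal W_B\psi\|^2d\epsilon\ge J^CA^3$.

### D. Extension to all times

In both cases the error in Eq. (12) is negligible on the sets we used. Thus $\mathbb E\,Q(n)\ge J^CF_n$ for $n\le n_s$.

The operator $\mathcal W((m+n_0)T)-\mathcal W(mT)$ is unitarily equivalent to $\mathcal W(n_0T)$. Therefore $Q(n_0)\le2Q(m)+2Q(m+n_0)$. Summing over $m$ shows that the mean of $Q$ over $n\ge2n_0$ cycles is at least $Q(n_0)/8$. Choosing $n_0=\lfloor\min(n_s,n/2)\rfloor$ proves (b) for $n\ge2$, and $n=1$ is already covered. ∎

## VIII. Discussion

Up to the factors in the theorem, the time-averaged energy spread per site has three regimes.

| Drive | Times | Energy spread |
|---|---|---|
| $A\ll\omega$ | $1/\omega\lesssim t\lesssim1/A$ | $A^2\omega^2t$ |
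| $A\ll\omega$ | $1/A\lesssim t\lesssim e^{J^{-c}}/\omega$ | $A\omega^2$ |
| $A\gg\omega$ | $1/\omega\lesssim t\lesssim e^{J^{-c}}/\omega$ | $A^3$ |

The first two rows confirm the leading powers of GKD's weak-drive picture. The third replaces Eq. (1), which exceeds our upper bound already after one cycle and then keeps growing.

The difference in amplitude has a simple origin. A crossing transfers energy of order $A$, so it adds $A^2$ to the variance, whereas Eq. (1) counts $A$. The absence of continued growth settles the question of interference within our time range, for the suddenly started drive that GKD considered. Part (a) also includes every rare thermal region and multiphoton process, so none of these can restore sustained power-law growth there.

Our frequency range lies within GKD's regime of isolated crossings. For $A\sim J$, their delocalization threshold is $\ln(1/\omega)\sim\ln^2(1/J)$, which has the same form as the edge of that range.

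The result has limits:

- The two bounds differ by a power of $J$. They do not determine the $O(\zeta)$ corrections to the exponents, and they allow a slow drift within that factor.
- The upper bound is averaged over frequency.
- The lower bound concerns the heat $Q$, and not the smaller variance $(\Delta E)^2$.
- The constants require much stronger disorder than is used in simulations.
- We do not prove that the plateau lasts forever.

## Appendix A: Proof of Lemma 2

We use superadiabatic projections [19], written in Fourier space. Let $\mathcal G(z)=(z-H_I)^{-1}$ and write $\lambda(t)V_I=\sum_{s=\pm1}V_se^{is\omega t}$. With $\nu_j=s_1+\dots+s_j$, define

$$\mathcal G_j=\sum_{s_1,\dots,s_j}e^{i\nu_j\omega t}\,\mathcal G(z-\nu_j\omega)V_{s_j}\cdots\mathcal G(z-\nu_1\omega)V_{s_1}\mathcal G(z),\qquad P_j=\oint\frac{dz}{2\pi i}\,\mathcal G_j .$$

The contour surrounds the lower spectrum and passes through the middle of the gap. For $j\le M$, multiply $\mathcal G_j$ by $z-H_I+i\partial_t$ on the left, and separately by $z-H_I$ on the right. In the second identity, shift $z$ by $s_1\omega$. Integrating and subtracting gives

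$$\dot P_j+i[H_I,P_j]+i[\lambda V_I,P_{j-1}]=0 .$$

Thus $\mathcal P=\sum_{j\le M}P_j$ satisfies $\frac d{dt}U^\dagger\mathcal PU=U^\dagger i[\lambda V_I,P_M]U$.

For $j\ge1$, deform the contour to the vertical line through the middle of the gap. Each resolvent is then at most $(\Gamma^2/16+(\operatorname{Im}z)^2)^{-1/2}$, so $\|P_j\|\le(4Av/\Gamma)^j\le4^{-j}$.

If the shifts $\nu_i\omega$ are deleted from the resolvents, $P_j$ becomes the $j$th term of the Neumann series for $P(t)$. Restoring them changes it by at most $Cj^2(\omega/\Gamma)(4Av/\Gamma)^j$. Hence $\|\mathcal P-P(t)\|\le CAv\omega/\Gamma^2+C2^{-M}$, and the lemma follows. ∎

## Appendix B: Proof of Lemma 4

Let $\mathcal U(Y)=\mathsf U^\dagger Y\mathsf U$ act on the $N^2$-dimensional space of matrices, and put $\mathcal X=(\mathcal U-\mathcal U^\dagger)/2i$. Then

$$\mathcal X'=\tfrac12(\operatorname{ad}_G\,\mathcal U+\mathcal U^\dagger\operatorname{ad}_G),\qquad\|\mathcal X'\|\le2\kappa,\qquad\|\mathcal X''\|\le C\kappa^2 .$$

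For $f(x)=\sqrt{x^2+\gamma^2}$, second-order perturbation theory in the eigenbasis of $\mathcal X$ gives

$$\frac{d^2}{ds^2}\operatorname{Tr}f(\mathcal X)=\operatorname{Tr}f'(\mathcal X)\mathcal X''+\sum_{\alpha\beta}\frac{f'(x_\alpha)-f'(x_\beta)}{x_\alpha-x_\beta}\,|\mathcal X'_{\alpha\beta}|^2 .$$

The divided differences are nonnegative. They exceed $c/\gamma$ when $|x_\alpha|,|x_\beta|\le\gamma$. Integrate over $s$, using $|f'|\le1$ and $|\frac d{ds}\operatorname{Tr}f(\mathcal X)|\le2N^2\kappa$. The mean of $\sum_{|x_\alpha|,|x_\beta|\le\gamma}|\mathcal X'_{\alpha\beta}|^2$ is then at most $C\gamma N^2\kappa^2$.

If $|z_m-z_p|\le\gamma$, both $|m\rangle\langle p|$ and $|p\rangle\langle p|$ belong to this window. The diagonal element of $\mathcal X'$ at the first is $G_{mm}-G_{pp}$, and its element between the two is $G_{mp}$, each up to a factor of modulus at least $1/2$. ∎

## Appendix C: Proof of Lemma 6

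This is a time-dependent version of the Schrieffer-Wolff expansions in Ref. [10]. Write $H_I(t)=H_0+H_1(t)$ with $H_0=\sum h_xS^z_x$, so that $\|H_1\|\le2J\ell^2$. For an order $n\le b_1$, set $Y=e^\Omega$ with $\Omega=\sum_{j\le n}\mu^j\Omega_j(t)$, and

$$\mathcal H(\mu)=Y^{-1}(H_0+\mu H_1)Y-i\mu Y^{-1}\dot Y .$$

The coefficient of $\mu^j$ is $[H_0,\Omega_j]+B_j$, where $B_j$ involves only lower orders. Choose an off-diagonal, anti-Hermitian $\Omega_j$ that cancels the off-diagonal part of $B_j$. Call the remaining diagonal part $Z_j$.

Since $H_0$ is on-site, this step does not enlarge supports. By induction, $\Omega_j$ and $Z_j$ are sums of terms on at most $j+1$ consecutive sites. They are trigonometric polynomials in $\omega t$ of degree at most $j$, so $\|\dot\Omega_j\|\le j\omega\sup_t\|\Omega_j\|$.

We claim that $\|\Omega_j\|\le J^{1/4+j/2}$. Assume this below order $j$, and truncate $\Omega$ there. On the circle $|\mu|=J^{-1/2}$,

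$$\|\mathcal H-H_0-[H_0,\Omega]\|\le C\zeta^{-3}J^{1/2}.$$

Cauchy's estimate gives $\|B_j\|\le C\zeta^{-3}J^{1/2+j/2}$. Nonresonance gives $\|\Omega_j\|\le NJ^{-1/8}\|B_j\|$. Since $N\le J^{-1/50}$, the claim follows.

Applying Cauchy's estimate once more, $\mathcal H(1)=H_0+\sum_jZ_j+O(J^{n/2})$. At $\mu=1$, therefore,

$$U(t,t')=Y(t)\exp\Big[-i\int_{t'}^t\Big(H_0+\sum_jZ_j\Big)\Big]Y(t')^\dagger+O(|t-t'|J^{n/2}).$$

Taking $n=b_1$ and using $\|Y-1\|\le CJ^{1/2}$ proves the first statement.

Conjugation by $Y$ enlarges a support by at most $n$, apart from a Taylor remainder $O(J^{n/2})$. The diagonal evolution also enlarges it by at most $n$. With $n=\lfloor(\ell-2)/3\rfloor$, an operator at one end does not reach the other. Hence $g(I)\le CJ^{n/2}\le J^{\ell/8}$ for $\ell\ge24$. ∎

## References

1. S. Gopalakrishnan, M. Knap and E. Demler, arXiv:1603.04448.
2. D. A. Abanin, W. De Roeck and F. Huveneers, arXiv:1412.4752.
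3. V. Khemani, R. Nandkishore and S. L. Sondhi, Nat. Phys. **11**, 560 (2015).
4. S. Gopalakrishnan, M. Müller, V. Khemani, M. Knap, E. Demler and D. A. Huse, Phys. Rev. B **92**, 104202 (2015).
5. J. Rehn, A. Lazarides, F. Pollmann and R. Moessner, arXiv:1603.03054; M. Kozarzewski, P. Prelovšek and M. Mierzejewski, arXiv:1602.06055.
6. D. T. Liu, J. T. Chalker, V. Khemani and S. L. Sondhi, arXiv:1809.09100.
7. R. Ducatez and F. Huveneers, arXiv:1607.07353.
8. W. De Roeck and V. Verreet, arXiv:1911.01998.
9. J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016); D. S. Borgnia *et al.*, arXiv:2612.43760; *A Proof of Many-Body Localization from the Limited Level Attraction Assumption*, arXiv:2612.37679.
10. W. De Roeck, F. Huveneers, B. Meeus and O. A. Prośniak, arXiv:2308.08462; B. T. McDonough, M. Lemm and A. Lucas, arXiv:2510.11831.
11. W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, arXiv:2408.04338.
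12. C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).
13. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. II.
14. M. N. Spijker, BIT **31**, 551 (1991).
15. K. Agarwal, S. Gopalakrishnan, M. Knap, M. Müller and E. Demler, Phys. Rev. Lett. **114**, 160401 (2015).
16. M. Rigol, T. Bryant and R. R. P. Singh, Phys. Rev. Lett. **97**, 187202 (2006).
17. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972). We use the standard form $\|[O(t),O']\|\le C(CJt)^r/r!$ for unit-norm local operators at distance $r$, which does not depend on the on-site terms.
18. S. N. Shevchenko, S. Ashhab and F. Nori, Phys. Rep. **492**, 1 (2010).
19. G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).
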